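# Exact localization threshold and entropy laws for a one-dimensional correlated binary lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study acoustic waves in a chain of $N$ springs of two kinds, arranged according to the sign of a Gaussian signal with power spectrum $q^{-(2\alpha-1)}$. Simulations have placed a localization–delocalization transition, and a kink of the entropy, at the scaling exponent $1.45$. We prove that the threshold is exactly $\alpha=2$, where the exponent of the binary sequence itself reaches $3/2$. For $1<\alpha<2$ and every frequency in the pass band, the transmission $T_N$ obeys a limit law: $N^{\alpha-2}\ln(1/T_N)$ converges to a positive constant times a random local time. For $\alpha\ge2$, the critical point included, the chain is transparent. The spectral entropy converges to an analytic function on $1<\alpha<2$ and therefore has no kink there. The block entropy does detect the threshold, and below it determines the localization length of each sample.

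## I. Introduction

Uncorrelated disorder localizes waves in one dimension [1], while correlations can restore transmission [2–4]. Carpena *et al.* [5] reported a metal–insulator transition near the scaling exponent $1.45$ in binary chains obtained by thresholding a long-range correlated signal. They later retracted this claim for the infinite chain, on the ground that above the threshold their chains contain only finitely many homogeneous segments [6]. Farzadian *et al.* [7] studied the corresponding bead–spring chain numerically. They concluded that its spectral and block entropies both have a discontinuous derivative at $1.45$, and that this marks the transition.

More is known about the sequences than about the waves. The mean segment length was found to change its scaling at filter exponents $1$ and $2$ [8], and the exponent of the sign sequence was determined in [9]. Sublinear growth of $\ln(1/T_N)$ has been studied for chains with independent, heavy-tailed spacings [10, 11], but the segments of a thresholded signal are strongly dependent. Kotani's theorem for finite-valued potentials [12] concerns a fixed stationary sequence. It gives no information here, because our chains are locally constant in the limit. To our knowledge, neither the transmission law nor the typical behavior at the critical point has been established for this model.

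In the first part of this work we establish both. Let $\alpha$ be the exponent of the Gaussian signal. For $1<\alpha<2$ we prove

$$\ln(1/T_N)\simeq 2\lambda(\alpha,\omega)\,L\,N^{2-\alpha},$$

where $\lambda>0$ is deterministic and $L>0$ is the local time of the limiting signal at level zero. For $\alpha\geq2$ the transmission stays bounded away from zero in probability. At $\alpha=2$ this holds even though the mean number of segments diverges.

In the second part we determine what the entropies measure. The spectral entropy is analytic throughout $1<\alpha<2$. The block entropy is governed by the same random variable $L$ as the transmission, which gives an asymptotically exact relation between the two. The binary sequence has exponent $\alpha_{\rm b}=(1+\alpha)/2$ in this range. The value $1.45$ thus means either $\alpha=1.45$ or $\alpha=1.9$, and our results exclude a transition under both readings.

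Several tools are borrowed. Lemma 2 is a periodic analogue of known convergence theorems to local time [13]. Lemma 3 uses the spectral-gap method of Virtser, Shubin–Vakilian–Wolff and Goldsheid [14], and its second part parallels the dissolving of atoms in [15]. The critical case uses size-biasing, as for branching processes [16]. Its conclusion resembles a property of the Takagi function, whose level sets are almost all finite but have infinite mean size [17].

Section II defines the model and proves three lemmas. Section III treats wave propagation, Sec. IV treats the entropies, and Sec. V summarizes.

## II. Model and Methods

Unit masses joined by springs $k_n\in\{k_{\rm A},k_{\rm B}\}$, with $k_{\rm A}\neq k_{\rm B}$, obey

$$-\omega^2\psi_n=k_n(\psi_{n+1}-\psi_n)-k_{n-1}(\psi_n-\psi_{n-1}).$$

The vector $(\psi_n,\;k_{n-1}(\psi_n-\psi_{n-1}))$ is carried from site $n$ to site $n+1$ by $P(k_n)$, where

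$$P(k)=\begin{pmatrix}1&1/k\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\omega^2&1\end{pmatrix}. \tag{1}$$

We fix $\omega$ in the common pass band, $0<\omega<2\sqrt{\min(k_{\rm A},k_{\rm B})}$. Then $P_{\rm A}=P(k_{\rm A})$ and $P_{\rm B}=P(k_{\rm B})$ are each conjugate to a rotation.

Put $\Pi_n=P(k_n)\cdots P(k_1)$. For a fixed unit vector $v$, the finite-size localization length is $\xi_N=N/\ln\|\Pi_Nv\|$. The transmission between uniform leads of type A is $T_N=4/(2+\|O\Pi_NO^{-1}\|_{\rm HS}^2)$, where $O$ conjugates $P_{\rm A}$ to a rotation. Hence

$$\ln(1/T_N)=2\ln\|\Pi_N\|+O(1). \tag{2}$$

A *wall* is a pair of unequal neighboring springs. A word $u$ (a finite string of springs) is *mixed* if it contains a wall, and *pure* otherwise. Powers of $P_{\rm A}$ and $P_{\rm B}$ are bounded, so the matrix $P_u$ of a word satisfies

$$0\le\ln\|P_u\|=\ln\|P_u^{-1}\|\le C\,(1+\text{number of walls in }u). \tag{3}$$

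Here and below, $c$ and $C$ are positive constants independent of $N$.

The springs are generated by Fourier filtering. Let $H=\alpha-1>0$, let $a_j,b_j$ be independent standard normal variables, and set

$$G_m(t)=\sum_{j=1}^m j^{-H-1/2}(a_j\cos2\pi jt+b_j\sin 2\pi jt),\qquad \rho_m(t)=\sum_{j=1}^m j^{-2H-1}\cos2\pi jt .$$

Write $G$ and $\rho$ for the infinite sums, and $\mathcal F_m$ for the $\sigma$-field of the first $m$ modes. With $M=\lfloor N/2\rfloor$, define

$$x_n=N^HG_M(n/N),\qquad \sigma_n=\operatorname{sgn}x_n,$$

and take $k_n=k_{\rm A}$ or $k_{\rm B}$ according as $\sigma_n=+$ or $-$. Let $W_N$ be the number of walls of this periodic sequence. The arcsine law gives

$$\mathbb E\,\sigma_0\sigma_r=\tfrac2\pi\arcsin[\rho_M(r/N)/\rho_M(0)]. \tag{4}$$

The modified filter [18] used in [7] multiplies the power of mode $j$ by $w(j/N)$, where $w$ is continuous and positive and $w(0)=1$. Our proofs use the filter of the finite chain only through two-sided bounds and limits of covariances. They therefore apply to that case too, with different values of the constants $Q$, $\kappa_\ell$ and $\lambda$ below. We take $w=1$ to lighten the notation.

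Let $\phi_\tau$ be the centered normal density of variance $\tau^2$, let $\phi=\phi_1$, and put $\tau_m^2=\sum_{j>m}j^{-2H-1}\asymp m^{-2H}$. Then

$$L_m=\int_0^1\phi_{\tau_m}(G_m(t))\,dt$$

is a positive martingale of mean $[2\pi\rho(0)]^{-1/2}$. Its limit $L$ is the local time $\int_0^1\delta(G(t))\,dt$.

**Lemma 1.** *For $0<H<1$, $L_m\to L$ in mean square, $L>0$ almost surely, and*

$$\mathbb EL^2=\frac1{2\pi}\int_0^1\frac{dt}{\sqrt{\rho(0)^2-\rho(t)^2}}>(\mathbb EL)^2. \tag{5}$$

*Proof.* Fix $m<m'$, and put $F=G_m/\tau_m$ and $r=(\rho_{m'}-\rho_m)/\tau_m^2$. If $p_r$ is the standard bivariate normal density with correlation $r$, then

$$\mathbb E[L_{m'}^2\mid\mathcal F_m]=\tau_m^{-2}\iint p_{r(s-t)}(F(s),F(t))\,ds\,dt. \tag{6}$$

For $0<|t|\le1/2$, let $J=\lceil\max(m,1/|t|)\rceil$. The sum of $\cos2\pi jt$ over $J<j\le2J$ has modulus at most $J/2$, so

$$\tau_m^2(1\pm r(t))\ge\tfrac12\sum_{J<j\le2J}j^{-2H-1}(1\pm\cos2\pi jt)\ge cJ^{-2H}. \tag{7}$$

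For $m\ge1$ this gives $1-r^2\ge c\min(1,m|t|)^{2H}$. The Fourier coefficients of $r$ are at most $C/m$, and $\int r^2\le C/m$ by Parseval's identity. Consequently $\int r^2(1-r^2)^{-1/2}\le C/m$.

We also have

$$|p_r(x,y)-\phi(x)\phi(y)-r\phi'(x)\phi'(y)|\le \frac{Cr^2}{\sqrt{1-r^2}}\,[\phi(x)+\phi(y)].$$

To see this, assume $|x|\le|y|$ and write $p_r=\phi(x)\phi_{\sqrt{1-r^2}}(y-rx)$. For $|r|\le1/2$ the second factor has a uniformly bounded second derivative in $r$. For $|r|>1/2$, bound the three terms separately.

Insert this expansion in (6). The term linear in $r$ is bounded using the Fourier coefficients of $r$ and $\phi'^2\le C\phi$. Since $\int\phi(F)=\tau_mL_m$, we obtain

$$\operatorname{Var}(L_{m'}\mid\mathcal F_m)\le Cm^{H-1}L_m. \tag{8}$$

Taking $m=1$ proves mean-square convergence. Equation (5) follows from (6) with $m=0$, with domination supplied by (7).

To prove positivity, put $Z_m=m^{1-H}L_m$. By (8), $\mathbb P(L=0\mid\mathcal F_m)\le C/Z_m$. By Lévy's zero–one law [19], it suffices to show $\limsup Z_m=\infty$.

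Bernstein's inequality and a union bound over $O(m)$ grid points show that, almost surely, $\|G_m'\|_\infty\le Cm^{1-H}\sqrt{\ln m}$ for all large $m$. The function $G_m$ has a zero, because its integral vanishes. Thus $|G_m|\le\tau_m$ on an interval of length $c/(m\sqrt{\ln m})$, and $Z_m\ge c/\sqrt{\ln m}$.

The Paley–Zygmund inequality and (8) give

$$\mathbb P(L_{m'}\ge L_m/2\mid\mathcal F_m)\ge c\min(1,Z_m).$$

Take $m_i=(i!)^q$ with an integer $q\ge1/(1-H)$. Since $\sum_i(i\ln i)^{-1/2}=\infty$, the conditional Borel–Cantelli lemma [19] gives $L_{m_{i+1}}\ge L_{m_i}/2$ infinitely often. At those indices $Z_{m_{i+1}}\ge ci/\sqrt{i\ln i}$, which tends to infinity. ∎

We next count words. For $0<H<1$ and $1\le r\le N/2$,

$$\operatorname{Var}(x_r-x_0)\asymp r^{2H},\qquad \operatorname{Var}(x_r+x_0)\asymp N^{2H}. \tag{9}$$

The lower bounds come from the modes $N/(4r)\le j\le N/(2r)$ and $j=1,2$, respectively. As $N\to\infty$, the increments of $x$ converge to those of a centered Gaussian sequence $X$ with $X_1=0$ and

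$$\operatorname{Var}(X_{i+r}-X_i)=2\int_0^{1/2}q^{-2H-1}(1-\cos2\pi qr)\,dq .$$

For a mixed word $u$ of length $\ell$, define

$$Q(u)=\int_{\mathbb R}\mathbb P\big(\operatorname{sgn}(z+X_i)=u_i,\ 1\le i\le\ell\big)\,dz,\qquad \kappa_\ell=\sum_{u\ \rm mixed}Q(u).$$

Each $Q(u)$ is positive, because the increments have a positive spectral density. Moreover $\kappa_1=0$, and for $\ell\geq2$

$$\kappa_\ell=\mathbb E\big[\max_{i\le\ell}X_i-\min_{i\le\ell}X_i\big]\le C\ell^H\sqrt{\ln\ell}=o(\ell). \tag{10}$$

Let $f_u$ be the fraction of the $N$ sites at which $u$ begins.

**Lemma 2.** *For $0<H<1$ and every mixed word $u$, $N^Hf_u\to Q(u)L$ in mean square. In particular $N^{H-1}W_N\to\kappa_2L$.*

*Proof.* Let $E_n$ be the event that $u$ begins at $n$, and let $D_n=(x_{n+i}-x_n)_{0<i<\ell}$. On $E_n$ we have $|x_n|\le\|D_n\|_\infty$.

The variables $x_r\pm x_0$ are independent, so by (9) the density of $(x_0,x_r)$ is at most $CN^{-H}r^{-H}$. Given $(x_0,x_r)=(y,z)$, the vector $(D_0,D_r)$ is Gaussian with bounded covariance. By the Cauchy–Schwarz inequality its mean is at most $Cr^{-H}(|y|+|z|)$. For $r$ above a fixed constant, it follows that

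$$\mathbb P(E_0\cap E_r\mid y,z)\le Ce^{-c(y^2+z^2)}.$$

Conditioning on $x_0$ alone gives $\mathbb P(E_0)\le CN^{-H}$ in the same way. Therefore $\mathbb P(E_0\cap E_r)\le CN^{-H}(1+r)^{-H}$ for $0\le r\le N/2$.

Now let $r/N\to t\in(0,1/2]$. The covariances of $(D_0,D_r)$ with $N^{-H}(x_0,x_r)$ are at most $CN^{H-1}\sum_{j\le M}j^{-2H}$, which tends to zero. Those between $D_0$ and $D_r$ have the form $\operatorname{Re}N^{-1}\sum_{j\le M} g(j/N)e^{2\pi ijr/N}$, with $g$ smooth away from $0$ and $|g(q)|\le Cq^{1-2H}$. They tend to zero by summation by parts.

Thus $D_0$ and $D_r$ become conditionally independent copies of the increments of $X$, and

$$N^{2H}\mathbb P(E_0\cap E_r)\to \frac{Q(u)^2}{2\pi\sqrt{\rho(0)^2-\rho(t)^2}}.$$

Summing over $r$ by dominated convergence gives $\mathbb E(N^Hf_u)^2\to Q(u)^2\,\mathbb EL^2$.

The variable $L_m$ is bounded, translation invariant, and continuous in finitely many coefficients. Their covariances with $D_0$ tend to zero. Conditioning on $x_0$ therefore gives

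$$\mathbb E[N^Hf_uL_m]=N^H\mathbb E[1_{E_0}L_m]\to Q(u)\,\mathbb E[\phi_{\tau_m}(G_m(0))L_m]=Q(u)\,\mathbb EL_m^2 .$$

Hence $\mathbb E(N^Hf_u-Q(u)L_m)^2\to Q(u)^2(\mathbb EL^2-\mathbb EL_m^2)$. Let $m\to\infty$. ∎

A matrix is called *fair* if it equals $P_{\rm A}$ or $P_{\rm B}$ with probability $1/2$ each.

**Lemma 3.** *There is $\theta<1$ with the following properties.*

*(a) If a product $\Pi$ of independent matrices from $\{P_{\rm A},P_{\rm B}\}$ contains $r$ disjoint adjacent pairs of fair factors, then $\mathbb E\ln\|\Pi\|\ge r\ln(1/\theta)$.*

*(b) For each $r$ there is $\delta_r>0$ such that a product $g$ of $2r$ independent fair matrices satisfies $\mathbb P(|\sin\angle(gz,e)|<\delta_r)\le\theta^r$ for all directions $z,e$.*

*Proof.* Let $\mu$ be either normalized Lebesgue measure or counting measure on the projective line. Let $\mathcal U(g)f=(f\circ g^{-1})\sqrt{dg_*\mu/d\mu}$ be the unitary action on $L^2(\mu)$. We claim that $\|\mathbb E\,\mathcal U(g)\|\le\theta<1$ when $g$ is a product of two independent fair matrices.

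Otherwise, for every $\epsilon>0$ there is a unit vector $f$ whose four images lie within $\epsilon$ of each other. The vector $h=\mathcal U(P_{\rm A}^2)f$ is then moved by at most $\epsilon$ under both $S=P_{\rm B}P_{\rm A}^{-1}$ and $S'=P_{\rm A}SP_{\rm A}^{-1}$. So the probability measure $\nu=|h|^2\mu$ changes by at most $2\epsilon$ on every set under $S$ or $S'$.

By (1), $S$ and $S'$ are nontrivial shears with different fixed directions. Cover the projective line by two compact arcs, the first avoiding the fixed direction of $S$ and the second that of $S'$. For some fixed $n$, the images of the first arc under $1,S^n,S^{2n}$ are disjoint, so its measure is at most $1/3+2n\epsilon$. The same holds for the second arc. For small $\epsilon$ this is a contradiction.

For Lebesgue measure, $\langle\mathcal U(\Pi)1,1\rangle=\int\|\Pi^{-1}z\|^{-1}d\mu(z)\ge\|\Pi\|^{-1}$. Thus $\mathbb E\|\Pi\|^{-1}\le\theta^r$, and Jensen's inequality gives (a).

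For counting measure, the claim gives $\mathbb P(gz=e)\le\theta^r$. There are finitely many values of $g$, and those with $gz\ne e$ keep a positive angle near $(z,e)$. Compactness in $(z,e)$ gives (b). ∎

## III. Analytical results

**Theorem 1.** *Fix $\omega$ in the common pass band.*

*(i) If $1<\alpha<2$, the limit*

$$\lambda(\alpha,\omega)=\lim_{\ell\to\infty}\lambda_\ell,\qquad \lambda_\ell=\frac1\ell\sum_{u\ {\rm mixed},\ |u|=\ell}Q(u)\ln\|P_u\|,$$

*exists and lies in $(0,\infty)$. With convergence in mean,*

$$N^{\alpha-2}\ln(1/T_N)\to2\lambda L,\qquad N^{\alpha-1}/\xi_N\to\lambda L .$$

*(ii) If $\alpha\ge2$, the variables $W_N$ are tight. Hence for every $\delta>0$ there is $T_*>0$ such that $\mathbb P(T_N\ge T_*)\ge1-\delta$ for all $N$. At $\alpha=2$, nevertheless, $\mathbb EW_N\sim2\sqrt{\ln N/\zeta(3)}$.*

Since $L>0$, part (i) gives $T_N\to0$ in probability. By (5), the localization length is not self-averaging.

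### A. The range $1<\alpha<2$

*Upper bound.* Cut $[1,n]$ into blocks of length $\ell\ge2$, leaving fewer than $2\ell$ sites at the ends. Let $n_{\rm br}$ be the number of mixed blocks plus the number of walls between blocks. The pure blocks merge into at most $n_{\rm br}+1$ pure stretches. By (3),

$$\ln\|\Pi_n\|\le\sum_{I\ \rm mixed}\ln\|P_I\|+C(n_{\rm br}+\ell).$$

Average over the $\ell$ positions of the grid and apply Lemma 2. This gives

$$N^{H-1}\max_{n\le N}\ln\|\Pi_n\|\le(\lambda_\ell+C\kappa_\ell/\ell)L+o(1), \tag{11}$$

where the error tends to zero in mean as $N\to\infty$.

*Independent noise inside the signal.* The covariance matrix of $x$ is circulant. Its eigenvalue at frequency $1\le j\le N/2$ is at least $\frac12N^{2H+1}j^{-2H-1}\ge1$. It therefore dominates the orthogonal projection onto vectors with zero sum.

Fix $0<\varepsilon\le1/2$ and put $n_0=\lfloor(1-\varepsilon)N\rfloor$. Restricted to the first $n_0$ sites, that projection is at least $\varepsilon$ times the identity. In law we can thus write

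$$x_n=y_n+\eta_n,\qquad n\le n_0,$$

where the $\eta_n$ are independent centered normals of variance $\varepsilon$, and $y$ is an independent centered Gaussian sequence. We have $\operatorname{Var}y_n\asymp N^{2H}$, and the increments of $y$ have smaller variance than those of $x$.

Call a site *free* if $|\eta_n|>|y_n|$. Let $\mathcal G$ be generated by $y$ and all $|\eta_n|$. Given $\mathcal G$, the free sites carry independent fair signs and all other signs are fixed.

Take $\varepsilon=1/2$. Conditioning on $y_n\in[-\frac12,\frac12]$ shows that $\mathbb P(|y_n|\le1,|y_{n+1}|\le1)\ge cN^{-H}$. So each adjacent pair is free with probability at least $cN^{-H}$. Lemma 3(a), applied given $\mathcal G$, yields $\mathbb E\ln\|\Pi_{n_0}\|\ge cN^{1-H}$. Together with (10) and (11), this proves

$$\liminf_{\ell}\lambda_\ell>0. \tag{12}$$

*Cancellation between blocks is negligible.* Fix any $\varepsilon$ and a grid of blocks in $[1,n_0]$. Let $v_I$ be the unit vector along the solution that enters block $I$, and put

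$$\Delta_I=\ln\|P_I\|-\ln\|P_Iv_I\|,\qquad 0\le\Delta_I\le2\ln\|P_I\|.$$

We claim that

$$\lim_{\ell\to\infty}\limsup_{N\to\infty}N^{H-1}\,\mathbb E\sum_{I\ \rm mixed}\Delta_I=0. \tag{13}$$

Divide each block into cells of $2r$ sites and a shorter remainder. A cell is free if all its sites are free. Write $P_I=P''gP'$, where $g$ is the matrix of the first free cell. Let $W_I'$ and $W_I''$ count the walls inside the parts before and after that cell. If there is no free cell, let $W_I'$ count all walls of $I$ and put $W_I''=0$.

If $e$ is the direction most contracted by $P''$, then $\|P''z\|\ge\|P''\|\,\|z\|\,|\sin\angle(z,e)|$. Therefore

$$\Delta_I\le2\ln\|P'\|+2\ln\|g\|-\ln|\sin\angle(gP'v_I,e)|.$$

Let $\mathcal B_I$ be the event that a free cell exists and the modulus of this sine is below $\delta_r$. On $\mathcal B_I$, and when there is no free cell, use $\Delta_I\le2\ln\|P_I\|$ instead. By (3), in all cases

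$$\Delta_I\le CW_I'+C_r+CW_I''1_{\mathcal B_I}.$$

Condition on $\mathcal G$ and on all signs outside the cell. This fixes $v_I,P',P''$ and $W_I''$, and Lemma 3(b) bounds the probability of $\mathcal B_I$ by $\theta^r$. By Lemma 2,

$$N^{H-1}\mathbb E\sum_{I\ \rm mixed}\Delta_I\le CN^{H-1}\mathbb E\sum_IW_I'+C_r\frac{\kappa_\ell}{\ell}+C\theta^r+o(1). \tag{14}$$

To bound the first term, call a cell *low* if $|y_n|\le y_*$ throughout it. Assign each wall to its left site, and fix an integer $J$. The walls counted by $W_I'$ are of three kinds.

1. *Walls in cells that are not low.* Given $x_n=z$, consider the vector formed by $x_{n+1}-x_n$ and the differences $y_i-x_n$ over the cell. Its covariance is bounded in terms of $r$, and its mean is $O(|z|N^{-H})$. Such a wall at $n$ forces its norm to be at least $\max(|z|,y_*-|z|)$. Integrating over $z$ bounds the probability by $C_re^{-c_ry_*^2}N^{-H}$.

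2. *Walls in the first $J$ low cells of a block, or in its remainder.* There are at most $2r(J+1)$ of these per mixed block.

3. *Walls in later low cells.* These count only if none of the first $J$ low cells is free. Given $y$, low cells are free independently, with probability at least some $p=p(y_*,r,\varepsilon)>0$. The expected total number of low cells is at most $Cy_*N^{1-H}$.

It follows that

$$N^{H-1}\mathbb E\sum_IW_I'\le C_re^{-c_ry_*^2}+CrJ\frac{\kappa_\ell}{\ell}+Cry_*(1-p)^J+o(1).$$

Insert this in (14), and let $N,\ell,J,y_*,r$ tend to infinity in that order. This proves (13).

*Conclusion.* By (3),

$$\ln\|\Pi_Nv\|\ge\sum_{I\ \rm mixed}(\ln\|P_I\|-\Delta_I)-C\big(n_{\rm br}+\ell+\text{number of walls in }(n_0,N]\big).$$

Take expectations, using stationarity and Lemma 2. The last sites contribute $O(\varepsilon N^{1-H})$. Letting $N\to\infty$, then $\ell\to\infty$, then $\varepsilon\to0$, we find

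$$\liminf_NN^{H-1}\mathbb E\ln\|\Pi_Nv\|\ge\mathbb EL\,\limsup_\ell\lambda_\ell .$$

Comparison with (11) shows that $\lambda_\ell$ has a finite limit $\lambda$, which is positive by (12).

By (11), the positive part of $N^{H-1}\ln\|\Pi_N\|-\lambda L$ tends to zero in mean. The matching lower bound on the expectation then forces both $N^{H-1}\ln\|\Pi_Nv\|$ and $N^{H-1}\ln\|\Pi_N\|$ to converge in mean to $\lambda L$. With (2), this proves (i). ∎

### B. The range $\alpha\ge2$

By (4), $\mathbb EW_N=(N/\pi)\arccos[\rho_M(1/N)/\rho_M(0)]$. For $\alpha>2$ this converges to $2\sqrt{\zeta(2\alpha-3)/\zeta(2\alpha-1)}$, which proves tightness. For $\alpha=2$ it is asymptotic to $2\sqrt{\ln N/\zeta(3)}$, so a further argument is needed. Once $W_N$ is tight, (2) and (3) give the statement about $T_N$.

Let $\alpha=2$. We show that the number $\mathcal N_M\ge W_N$ of zeros of $G_M$ is tight. The idea is that the divergence of its mean comes from rare samples in which the martingale $L_m$ becomes large.

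*Reduction to one zero.* Let $\mathcal E=\{\max_{m\le M}L_m\le\Lambda\}$. Doob's inequality gives $\mathbb P(\mathcal E^c)\le C/\Lambda$. Let $\mathbb P^0$ denote conditioning on $G_M(0)=0$.

The event $\mathcal E$ is closed and translation invariant. Fatou's lemma, applied to Kac's formula $\mathcal N_M=\lim_{\delta\to0}(2\delta)^{-1}\int1_{|G_M|<\delta}|G_M'|$, gives

$$\mathbb E[\mathcal N_M1_{\mathcal E}]\le C\,\mathbb E^0[\,|G_M'(0)|\,1_{\mathcal E}]. \tag{15}$$

It suffices to bound the right side uniformly in large $M$, for each fixed $\Lambda$.

Call $m\ge2K$ *flat* if $|G_m(t)|\le1/m$ for $|t|\le K/m$. Since $\tau_m\asymp1/m$, flatness implies $L_m\ge cK$. Choose $K\geq1$ so large that no $m\le M$ is flat on $\mathcal E$.

Let $\beta$ be a large integer, to be chosen below. Use the scales $m_i=\beta^i$, $i_0\le i\le i_1$, that lie between $2K$ and $M/2$. Define

$$s_i=G_{m_i}'(0),\qquad R_i=m_i|G_{m_i}(0)|+m_i^{-1}\sup_{|t|\le K/m_i}|G_{m_i}''(t)| .$$

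The slope $s_i$ involves only the $b_j$, while the conditioning involves only the $a_j$. So under $\mathbb P^0$, $s_i$ is a centered Gaussian random walk with step variances comparable to $\ln\beta$. Let $i^*$ be the first index at which $m_i$ is flat, or $i_1$ if there is none.

*Passing between scales.* Put $m=m_i$ and $m'=m_{i+n}$, with $i+n\le i_1$. Gaussian regression under $\mathbb P^0$ gives

$$G_{m'}=G_m-G_m(0)\chi+D,\qquad \chi(t)=\frac{\rho_{m'}(t)-\rho_m(t)}{\rho_M(0)-\rho_m(0)} .$$

Here $D$ is centered, Gaussian and independent of $\mathcal F_m$, and its covariance is dominated by the unconditioned covariance of $G_{m'}-G_m$. Direct summation gives

$$0\le1-\chi(0)\le C(m/m')^2,\qquad\chi'(0)=0,\qquad|\chi''|\le Cm^2\ln(m'/m).$$

For $|z|\le K$ we may therefore write $m'G_{m'}(z/m')=\Phi(z)+\tilde D(z)$, where $\tilde D(z)=m'D(z/m')$ and

$$\Phi'(0)=s_i,\qquad|\Phi(0)|+\sup|\Phi''|\le\epsilon_nR_i,\qquad\epsilon_n=C_0\,n\beta^{-n}\ln\beta . \tag{16}$$

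The constant $C_0$ is absolute. The function $\tilde D$ and its first three derivatives have variances at most $C\beta^{2n}$. By Sobolev's inequality, all moments of $\|\tilde D\|_{C^2[-K,K]}$ are bounded uniformly in $i$ and $M$.

*Moderate states are visited a bounded number of times.* Call $i$ *moderate* if $|s_i|\le s_*$ and $R_i\le R_*$. We show that, for a suitable $n=n(s_*,R_*)$, the scale $m_{i+n}$ is then flat with conditional probability at least $c>0$.

For large $n$, (16) gives $|\Phi(z)-s_iz|\le1/4$. Consider the shift of the coefficients $b_j$, $m<j\le2m$, by

$$-\frac{s_i\,j^{-1/2}}{2\pi\sum_{m<l\le2m}1/l}.$$

It has Euclidean norm at most $Cs_*$. It changes $\tilde D$ by a function $h$ with $h(0)=0$, $h'(0)=-s_i$ and $|h''|\le Cs_*\beta^{-n}$. For large $n$ we have $|h(z)+s_iz|\le1/4$, and so $\|\tilde D-h\|_\infty\le1/2$ implies flatness.

We use two standard inequalities [20]. For a centered Gaussian element and a symmetric convex set, translating the set cannot increase its probability (Anderson). Translating it by a Cameron–Martin vector of norm $a$ multiplies its probability by at least $e^{-a^2/2}$. The second inequality gives

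$$\mathbb P^0(\|\tilde D-h\|_\infty\le\tfrac12)\ge e^{-Cs_*^2}\,\mathbb P^0(\|\tilde D\|_\infty\le\tfrac12).$$

With probability at least $1/2$, $\tilde D$ lies in a fixed bounded subset of $C^2[-K,K]$. Finitely many uniform balls of radius $1/2$ cover this set. Anderson's inequality therefore bounds the last probability from below, uniformly in $i$ and $M$.

Thus $\mathbb P^0(i^*\le i+n\mid\mathcal F_{m_i})\ge c$ whenever $i$ is moderate. This is trivially true also when $i+n>i_1$. Summing over $i$,

$$\sum_i\mathbb P^0(i<i^*,\ i\text{ moderate})\le c^{-1}\sum_i\mathbb P^0(i<i^*\le i+n)\le n/c. \tag{17}$$

*Bounding the slope.* Put $g(s)=(1+|s|)^{-2}$ and $\Sigma=\mathbb E^0\sum_{i_0\le i<i^*}g(s_i)$. This quantity is finite for each $M$.

For a step $Y$ of the walk, the function $d_i(s)=\mathbb E|s+Y|-|s|$ satisfies $c\,1_{|s|\le1}\le d_i(s)\le Cg(s)$. Optional stopping gives, for every real $z$,

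$$\mathbb E^0|s_{i^*}-z|-\mathbb E^0|s_{i_0}-z|=\mathbb E^0\sum_{i_0\le i<i^*}d_i(s_i-z).$$

Taking $z=0$ yields

$$\mathbb E^0|s_{i^*}|\le C(1+\Sigma). \tag{18}$$

For any $z$, the left side of the identity is at most $\mathbb E^0|s_{i^*}-s_{i_0}|$. So the expected number of visits to $[z-1,z+1]$ before $i^*$ is at most $C(1+\Sigma)$. The terms with $|s_i|>s_*$ therefore contribute at most $C(1+\Sigma)/s_*$ to $\Sigma$.

Next, $g(s+Y)\le g(s)(1+|Y|)^2$ and $\mathbb E(1+|Y|)^2\le C\ln\beta$. Equation (16) with $n=1$ gives $R_{i+1}\le\epsilon_1R_i+\|\tilde D\|_{C^2}$. We fix $\beta$ large enough that

$$\mathbb E^0[g(s_{i+1})R_{i+1}\mid\mathcal F_{m_i}]\le\tfrac12g(s_i)R_i+Cg(s_i).$$

Summing over $i<i^*$ gives $\mathbb E^0\sum_{i<i^*}g(s_i)R_i\le C(1+\Sigma)$. The terms with $R_i>R_*$ therefore contribute at most $C(1+\Sigma)/R_*$ to $\Sigma$.

The constants in these two estimates do not depend on $s_*$ or $R_*$. Choose both large and apply (17) to the remaining terms. We obtain $\Sigma\le\frac12(1+\Sigma)+C$, so $\Sigma$ and (18) are bounded uniformly in $M$.

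On $\mathcal E$ we have $i^*=i_1$, and $G_M'(0)-s_{i_1}$ has bounded variance. Hence (15) is at most a constant $C_\Lambda$, and

$$\mathbb P(\mathcal N_M>z)\le C/\Lambda+C_\Lambda/z .$$

This proves tightness and completes the proof of Theorem 1. ∎

## IV. Entropy of the Sequence

### A. Spectral Entropy

The ensemble-averaged power spectrum of the binary sequence and its Shannon entropy are

$$p_j^{(N)}=\mathbb E\Big|\frac1N\sum_n\sigma_ne^{-2\pi ijn/N}\Big|^2,\qquad SE_N(\alpha)=-\sum_{-N/2<j\le N/2}p_j^{(N)}\ln p_j^{(N)} .$$

The $p_j^{(N)}$ sum to one by Parseval's identity. Let $p_j$ be the Fourier coefficients of $\mathcal C(t)=\frac2\pi\arcsin[\rho(t)/\rho(0)]$.

**Theorem 2.** *For $1<\alpha<2$, $SE_N(\alpha)$ converges to $SE(\alpha)=-\sum_{j\in\mathbb Z}p_j\ln p_j$. This function is finite and real analytic on $(1,2)$. Moreover $p_j\sim A|j|^{-\alpha}$ with $A>0$.*

*Proof.* Equation (4) and the uniform convergence of $\rho_M$ give $p_j^{(N)}\to p_j$. By (4) and (9),

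$$\sum_jp_j^{(N)}(1-\cos2\pi jr/N)\le C(r/N)^H .$$

Averaging over $1\le r\le\lceil N/J\rceil$ gives $\sum_{|j|\ge J}p_j^{(N)}\le CJ^{-H}$. The shell $2^i\le|j|<2^{i+1}$ thus contributes at most $C(1+i)2^{-iH}$ to the entropy, uniformly in $N$. This proves convergence and finiteness.

Fix $H_0\in(0,1)$, let $H$ range over a small complex disc around it, and put $s=2H+1$. The expansion of the polylogarithm [21] gives, for $|t|<1$,

$$\rho(t)=\frac{\pi|2\pi t|^{2H}}{2\Gamma(s)\cos(\pi s/2)}+\sum_{n\ge0}\frac{(-1)^n\zeta(s-2n)}{(2n)!}(2\pi t)^{2n}.$$

Also, $\frac2\pi\arcsin(1-y)=1-\sqrt y\,F(y)$, with $F$ analytic near $0$ and $F(0)>0$. For small $t>0$ it follows that

$$\mathcal C(t)=1-A_1(H)t^H+e(t),\qquad|e^{(k)}(t)|\le Ct^{\operatorname{Re}H+\delta-k}\quad(k=0,1,2).$$

Here $A_1$ is analytic and $A_1(H_0)>0$. The bound is uniform on the disc, for some $\delta>0$ with $\operatorname{Re}H+\delta<1$.

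Away from $t=0$ on the circle, $|\rho(t)|<\rho(0)$ at $H_0$. So $\mathcal C$ is jointly analytic there if the disc is small enough, and each $p_j$ is analytic in $H$.

Split the Fourier integral of $e$ at $t=1/|j|$, and integrate the outer part by parts twice. Together with the Fourier transform of $|t|^H$, this gives

$$p_j=A(H)|j|^{-1-H}\big[1+O(|j|^{-\delta})\big],\qquad A(H)=\frac{2A_1(H)\Gamma(1+H)\sin(\pi H/2)}{(2\pi)^{1+H}},$$

uniformly on the disc. For large $|j|$, the terms $p_j\ln p_j$ therefore extend analytically to a common disc, and their sum converges uniformly there.

The finitely many remaining $p_j$ are positive at $H_0$. Indeed, the Taylor coefficients of $\arcsin$ and the Fourier coefficients of $\rho$ are nonnegative. The linear term makes $p_j>0$ for $j\ne0$, and the cubic term makes $p_0>0$. Shrinking the disc completes the proof. ∎

The same positivity and (4) show that $SE_N$ is analytic in $\alpha$ for every $N\ge4$. A discontinuous derivative is thus excluded both at finite size and in the limit.

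Writing the decay of $p_j$ as $|j|^{-(2\alpha_{\rm b}-1)}$ recovers the relation $\alpha_{\rm b}=(1+\alpha)/2$ of [9]. It is linear, so the entropy is also analytic in $\alpha_{\rm b}$ on $(1,3/2)$.

### B. Block Entropy

We use the block entropy of a single spring sequence and its increment,

$$BE_N(\ell)=-\sum_{|u|=\ell}f_u\ln f_u,\qquad h_N(\ell)=BE_N(\ell+1)-BE_N(\ell).$$

Ref. [7] applied the block entropy to a sequence derived from the spectra instead.

**Theorem 3.** *Fix $\ell\ge1$. If $1<\alpha<2$, then in probability*

$$\frac{N^{\alpha-1}h_N(\ell)}{\ln N}\to(\alpha-1)(\kappa_{\ell+1}-\kappa_\ell)L .$$

*At every frequency in the common pass band, also in probability,*

$$\frac{\xi_N(\omega)\,h_N(\ell)}{\ln N}\to\frac{(\alpha-1)(\kappa_{\ell+1}-\kappa_\ell)}{\lambda(\alpha,\omega)}\in(0,\infty). \tag{19}$$

*If $\alpha\ge2$, then $Nh_N(\ell)/\ln N$ is tight. Thus, for $\alpha>1$, the quantity $Nh_N(\ell)/\ln N$ diverges in probability exactly when $T_N\to0$ in probability.*

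*Proof.* Let $h_2$ be the binary entropy function. The chain rule gives

$$h_N(\ell)=\sum_{|u|=\ell}f_u\,h_2(f_{u+}/f_u).$$

Let $1<\alpha<2$. By Lemma 2, the mixed words contribute $O(N^{-H})$ in probability.

For the pure word $u=+^\ell$, the frequency $f_u$ converges in probability to the measure of $\{G>0\}$. This measure lies in $(0,1)$, because $G$ is continuous, nonzero and has integral zero. Lemma 2 gives $N^Hf_{u-}\to Q(u-)L$, and this limit is positive by Lemma 1. The word therefore contributes

$$f_{u-}\big[\ln(f_u/f_{u-})+O(1)\big]=H\,Q(u-)\,L\,N^{-H}\ln N\,[1+o(1)].$$

The other pure word is treated in the same way. Since

$$Q(+^\ell-)+Q(-^\ell+)=\kappa_{\ell+1}-\kappa_\ell>0,$$

the first limit follows. Dividing it by the limit of $N^H/\xi_N$ from Theorem 1 cancels $L$ and gives (19).

For $\alpha\ge2$, conditioning reduces entropy, so

$$h_N(\ell)\le h_N(1)\le h_2(W_N/N)\le(W_N/N)\ln(eN).$$

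Theorem 1(ii) completes the proof. ∎

## V. Summary and discussion

The thresholded Fourier-filter chain with $\alpha>1$ has a single threshold, at $\alpha=2$, or $\alpha_{\rm b}=3/2$. Below it, transmission decays as a stretched exponential at every frequency of the common pass band. The ordinary Lyapunov exponent vanishes, and the localization length grows as $N^{\alpha-1}$ with a random prefactor. At and above the threshold the chain consists of a tight number of homogeneous segments. Its transparency is due to this order, in line with the explanation in [6], but the boundary lies at $3/2$ and not at $1.45$.

The limit law shows why simulations can suggest an earlier threshold. The attenuation grows as $N^{3-2\alpha_{\rm b}}$. At $\alpha_{\rm b}=1.45$ this is $N^{0.1}$, which is only about $3.5$ for $N=2^{18}$.

The kink in the spectral entropy reported in [7] is not a property of the ensemble, by Theorem 2. We have not determined which feature of the simulations produced it. The proposed link between entropy and localization does hold, in the quantitative form (19): the block entropy and the localization length both fluctuate from sample to sample, but their product is asymptotically deterministic.

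The proofs used only that $P_{\rm A}$ and $P_{\rm B}$ are conjugate to rotations, and that $P_{\rm B}P_{\rm A}^{-1}$ is a nontrivial shear whose fixed direction is moved by $P_{\rm A}$. The binary tight-binding chain of [5] has these properties at every energy interior to both pure bands, so the results hold for it as well. We have not obtained a closed form for $\lambda(\alpha,\omega)$, and we have not studied individual eigenvectors.
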